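\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\cP}{\mathscr{P}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Non-commutative friezes as points on a line]{Non-commutative friezes as points on a line: short proofs of the determinant formula, the Laurent phenomenon, and gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dieudonn\'e determinant, distance matrix, non-commutative angle, polygon dissection, $T$-path formula, weak frieze}
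\subjclass[2020]{05E99, 13F60, 15A15}

\begin{abstract}
This paper gives a short proof of the formula of Cuntz, Holm, and J\o rgensen for the determinant of a non-commutative frieze. After rescaling, the frieze matrix is a bordered distance matrix of points on a line, and subtracting neighbouring rows and columns reveals its determinant. The same description proves their gluing theorem for friezes. Their two theorems on weak friezes are derived from a single recursion.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A frieze pattern in the sense of Coxeter \cite{Coxeter} can be encoded by a map on the diagonals of a polygon which obeys the Ptolemy relations. Berenstein and Retakh \cite{BR} found a form of these relations suited to non-commutative rings. Cuntz, Holm, and J\o rgensen \cite[thms.\ A--D]{CHJ} proved four theorems about the resulting friezes: a determinant formula, a $T$-path formula, and two gluing theorems.

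Our main purpose is a simpler proof of the determinant formula, Theorem \ref{thm:A} below. We also give short proofs of the other three theorems. All four are proved in their original generality, and the only results we quote are standard properties of the Dieudonn\'e determinant.

\begin{center}
{\bf Non-commutative friezes}
\end{center}

Let $R$ be a ring with group of units $R^*$, and let $\diag P$ be the set of directed diagonals of a polygon $P$, edges included. The value of a map $c:\diag P\to R$ at $(i,k)$ is written $c_{ik}$, and we put $c_{ii}=0$. The following relations come from \cite[sec.\ 1]{BR}.

\begin{Definition}[Friezes]
\label{def:frieze}
A {\em frieze} is a map $c:\diag P\to R^*$ which satisfies the {\em triangle relation}
\begin{equation}
\label{equ:triangle}
  c_{ij}c_{kj}^{-1}c_{ki}=c_{ik}c_{jk}^{-1}c_{ji}
\end{equation}
for all distinct vertices $i,j,k$, and the {\em exchange relation for $(i,k)$ across $\{t,v\}$},
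\begin{equation}
\label{equ:exchange}
  c_{ik}=c_{it}c_{vt}^{-1}c_{vk}+c_{iv}c_{tv}^{-1}c_{tk},
\end{equation}
for all crossing diagonals $(i,k)$ and $(t,v)$.
\end{Definition}

\begin{center}
{\bf Frieze determinants}
\end{center}

Over a skew field, the Dieudonn\'e determinant takes values in $(R^*/[R^*,R^*])\cup\{0\}$. A bar denotes the image of an element of $R$ in this commutative monoid.

\begin{ThmIntro}[The determinant formula]
\label{thm:A}
Let $R$ be a skew field and $c$ a frieze on an $n$-gon, $n\geqslant 3$, whose vertices are numbered $1,\ldots,n$ consecutively in either direction. Then the matrix $M_c=(c_{ik})_{1\leqslant i,k\leqslant n}$ satisfies
\[
  \det M_c=\overline{-(-2)^{n-2}}\cdot\overline{c_{12}c_{23}\cdots c_{n-1,n}c_{n1}}.
\]
\end{ThmIntro}

For Coxeter friezes, this is due to Broline, Crowe, and Isaacs \cite[thm.\ 4]{BCI}. Baur and Marsh \cite[thm.\ 1.3]{BM} allowed arbitrary commuting edge values. They argue by induction on $n$, removing one vertex at a time through a row operation whose coefficients are ratios of frieze entries. Maldonado \cite{Maldonado} reproved their formula by following Gaussian elimination inductively to a triangular form. The proof for skew fields in \cite{CHJ} first establishes a block formula for determinants of weak friezes, extending \cite{HJ}, then computes the case of a triangle, and then uses induction.

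Our proof has no induction, block formula, or base case. We rescale $M_c$ so that the non-zero entries of its first row and column become $1$. The other entries are then the {\em non-commutative angles} of \cite[sec.\ 2.4]{BR}, which generalise Penner's $h$-lengths \cite{Penner}. As Berenstein and Retakh observed, the frieze relations say that angles are symmetric and additive. So the rescaled matrix is a bordered distance matrix of $n-1$ points on a line. It can be treated by the device which Graham and Pollak \cite{GP} used for distance matrices of trees: subtract neighbouring rows and neighbouring columns. Each of the $n-2$ gaps between the points produces one factor $-2$. The whole argument consists of Lemma \ref{lem:angles} and the first proof in Section \ref{sec:proofs}.

\begin{center}
{\bf The Laurent phenomenon}
\end{center}

The next notion is from \cite[def.\ 0.2]{CHJ}; its commutative precursor is in \cite{CJ}.

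\begin{Definition}[Weak friezes]
Given a dissection $D$ of $P$, a {\em weak frieze with respect to $D$} is a map $c:\diag P\to R$ which has invertible values on $D$ and satisfies \eqref{equ:exchange} whenever $(t,v)$ is in $D$ and is crossed by $(i,k)$.
\end{Definition}

The set of $T$-paths $\cP(D,i,k)$ and the monomials $c_p$ are described in Definition \ref{def:T}.

\begin{ThmIntro}[The $T$-path formula]
\label{thm:B}
A map $c:\diag P\to R$ is a weak frieze with respect to $D$ if and only if it has invertible values on $D$ and
\[
  c_{ik}=\sum_{p\in\cP(D,i,k)}c_p\qquad\text{for all vertices } i\neq k.
\]
\end{ThmIntro}

Earlier versions are \cite[thm.\ 1.2]{Schiffler}, \cite[thm.\ 2.10]{BR}, and \cite[thm.\ A]{CJ}. In \cite{CHJ}, the two implications have separate inductive proofs, which draw on several lemmas from \cite{CJ} and a passage to the opposite ring. We obtain both at once by showing that weak friezes and $T$-path sums solve the same recursion (Proposition \ref{pro:recursion} and Lemma \ref{lem:paths}). The substitution in the proof of the proposition also occurs in \cite[lem.\ 2.6]{CHJ}. The bijection in the lemma is the one from \cite[sec.\ 3]{CJ} used in \cite[lem.\ 2.7]{CHJ}; we prove it directly.

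\begin{center}
{\bf Gluing}
\end{center}

In the last two theorems, a dissection $E$ cuts $P$ into subpolygons $P^1,\ldots,P^{\kappa+1}$, where $\kappa\geqslant0$. We are given maps $c^\alpha:\diag P^\alpha\to R$. On each diagonal in $E$, the two maps which are defined there are assumed to have the same invertible value.

\begin{ThmIntro}[Gluing weak friezes]
\label{thm:C}
Suppose that each $c^\alpha$ is a weak frieze with respect to a dissection $D^\alpha$ of $P^\alpha$. Then exactly one weak frieze $c$ on $P$ with respect to $D=E\cup D^1\cup\cdots\cup D^{\kappa+1}$ extends all the $c^\alpha$.
\end{ThmIntro}

\begin{ThmIntro}[Gluing friezes]
\label{thm:D}
Suppose that each $c^\alpha$ is a frieze, and let $c$ be their common extension to a weak frieze with respect to $E$. If all values of $c$ are invertible, then $c$ is a frieze.
\end{ThmIntro}

The commutative versions are \cite[thms.\ B and C]{CJ}. Theorem \ref{thm:C} follows from the recursion just mentioned. For Theorem \ref{thm:D}, the triangle and exchange relations are verified case by case in \cite{CHJ}. We show that it is enough to inspect the angles at one vertex (Lemma \ref{lem:one}), where gluing just places two line segments end to end.

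Section \ref{sec:definitions} fixes the terminology, Section \ref{sec:preliminary} treats angles and the recursion, and Section \ref{sec:proofs} deduces the theorems.

\section{Definitions}
\label{sec:definitions}

\begin{Setup}
Unless stated otherwise, $R$ is an arbitrary ring with identity. When $R$ is a skew field, we use three properties of the Dieudonn\'e determinant, see \cite[sec.\ IV.1]{Artin}, \cite{Dieudonne}: it is multiplicative; on a triangular matrix it is the product of the images of the diagonal entries; and a swap of two rows multiplies it by $\overline{-1}$. In particular, subtracting one row from another, or one column from another, leaves it unchanged.
\end{Setup}

\begin{Definition}[Polygons]
A {\em polygon} is a cyclically ordered finite set of at least three vertices, drawn in convex position. A {\em diagonal} is an ordered pair of distinct vertices. Two diagonals {\em cross} if their end points are distinct and alternate in the cyclic order. Reversing the cyclic order does not affect crossings, and hence does not affect friezes or weak friezes.

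A {\em dissection} $D$ is a set of pairwise non-crossing diagonals, none joining neighbouring vertices, which is closed under $(t,v)\mapsto(v,t)$. We write $\{t,v\}$ when the direction is irrelevant. The subpolygons into which $D$ cuts $P$ are its {\em cells}. A diagonal is {\em short} if it crosses no member of $D$, that is, if it lies in a cell. Otherwise it is {\em long}.
\end{Definition}

\begin{Definition}[Angles]
Let $c:\diag P\to R^*$ be a map and $o$ a vertex. Order the other vertices linearly, going round $P$ from the successor of $o$. For $i,k\neq o$, the {\em angle} at $o$ is
\[
  a^o_{ik}=c_{io}^{-1}c_{ik}c_{ok}^{-1}.
\]
We call $c$ {\em linear at $o$} if there are {\em coordinates} $x_i\in R$, for $i\neq o$, such that
\[
  a^o_{ik}=a^o_{ki}=x_k-x_i\qquad\text{whenever } i\leqslant k.
\]
Adding a constant to all the $x_i$ gives another system of coordinates.
\end{Definition}

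\begin{Definition}[$T$-paths, {\cite[def.\ 0.2]{CJ}}]
\label{def:T}
Let $D$ be a dissection and $i\neq k$ vertices. The {\em steps} of a sequence of vertices $p=(p_1,\ldots,p_\pi)$ are the pairs $(p_\alpha,p_{\alpha+1})$, and a step is {\em even} if $\alpha$ is even. The set $\cP(D,i,k)$ of {\em $T$-paths} consists of the sequences with $p_1=i$ and $p_\pi=k$ such that:
\begin{enumerate}
\item The steps are short diagonals, pairwise different even when directions are ignored.
\item The even steps are in $D$ and cross $(i,k)$, at points which advance from $i$ towards $k$.
\end{enumerate}
The last step cannot cross $(i,k)$, so $\pi$ is even. Thus each of $p_2,\ldots,p_{\pi-1}$ lies on an even step and differs from $i$ and $k$. If $c:\diag P\to R$ has invertible values on $D$, put
\[
  c_p=c_{p_1p_2}\,c_{p_3p_2}^{-1}\,c_{p_3p_4}\cdots c_{p_{\pi-1}p_{\pi-2}}^{-1}\,c_{p_{\pi-1}p_\pi}.
\]
\end{Definition}

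\section{Preliminary results}
\label{sec:preliminary}

The first lemma is the observation of \cite[sec.\ 2.4]{BR}, expressed in coordinates.

\begin{Lemma}[Friezes as points on a line]
\label{lem:angles}
A map $c:\diag P\to R^*$ is a frieze if and only if it is linear at every vertex.
\end{Lemma}

\begin{proof}
Multiply \eqref{equ:triangle} with $j=o$ by $c_{io}^{-1}$ on the left and $c_{oi}^{-1}$ on the right. Multiply \eqref{equ:exchange} with $v=o$ by $c_{io}^{-1}$ on the left and $c_{ok}^{-1}$ on the right. The relations take the equivalent forms
\begin{equation}
\label{equ:angles}
  a^o_{ki}=a^o_{ik},\qquad\qquad a^o_{ik}=a^o_{it}+a^o_{tk}\quad\text{for $t$ between $i$ and $k$}.
\end{equation}
These hold if $c$ is linear at $o$. Conversely, if they hold, then $x_i=a^o_{si}$ are coordinates, where $s$ is the successor of $o$.
\end{proof}

Theorem \ref{thm:A} needs nothing further from this section.

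\begin{Lemma}[One vertex suffices]
\label{lem:one}
If $c:\diag P\to R^*$ is linear at one vertex, then it is a frieze.
\end{Lemma}

\begin{proof}
Number the vertices $1,\ldots,n$ in cyclic order. By Lemma \ref{lem:angles}, it is enough to show that linearity at $1$ implies linearity at $2$, since we can then continue round the polygon.

Choose coordinates at $1$ with $x_2=0$. For $i\geqslant3$, the element $x_i=a^1_{i2}=a^1_{2i}$ is invertible, and $c_{i2}=c_{i1}x_ic_{12}$ and $c_{2i}=c_{21}x_ic_{1i}$. Substituting into the definition of $a^2$ gives
\[
  a^2_{ik}=c_{12}^{-1}\,x_i^{-1}a^1_{ik}x_k^{-1}\,c_{21}^{-1},
  \qquad
  a^2_{i1}=a^2_{1i}=c_{12}^{-1}x_i^{-1}c_{21}^{-1}
  \qquad (i,k\geqslant3).
\]
Since
\[
  x_i^{-1}(x_k-x_i)x_k^{-1}=x_i^{-1}-x_k^{-1}=x_k^{-1}(x_k-x_i)x_i^{-1},
\]
the elements $y_i=-c_{12}^{-1}x_i^{-1}c_{21}^{-1}$ for $i\geqslant 3$ and $y_1=0$ are coordinates at $2$, where the order of the vertices is $3,\ldots,n,1$.
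\end{proof}

\begin{Setup}[Gates]
\label{set:gate}
For the rest of the section, fix a dissection $D$. Let $(i,k)$ be long, and list the members of $D$ which it crosses, starting from $i$, as $\{t_1,v_1\},\ldots,\{t_m,v_m\}$. They do not cross each other, so we can name the end points to have the cyclic order
\begin{equation}
\label{equ:order}
  i<t_1\leqslant\cdots\leqslant t_m<k<v_m\leqslant\cdots\leqslant v_1<i.
\end{equation}
We call $\{t,v\}=\{t_1,v_1\}$ the {\em gate} of $(i,k)$. The triangle with vertices $i,t,v$ lies in the first cell through which $(i,k)$ passes. This has the following consequences.
\begin{itemize}
\item[(a)] The diagonals $(i,t)$ and $(i,v)$ are short.
\item[(b)] If $(i,w)$ crosses $\{t,v\}$, then its gate is also $\{t,v\}$.
\item[(c)] For $u\in\{t,v\}$, the members of $D$ crossed by $(u,k)$ are the $\{t_r,v_r\}$ not containing $u$, in the same order. In particular, there are fewer than $m$ of them.
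\end{itemize}
To see (c), note that a member of $D$ crossed by $(u,k)$ lies beyond the gate, so it has $i$ and $u$ on the same side and is crossed by $(i,k)$. The converse and the order can be read from \eqref{equ:order}.
\end{Setup}

\begin{Proposition}[The recursion]
\label{pro:recursion}
Let $c:\diag P\to R$ have invertible values on $D$. If the exchange relation holds for each long diagonal across its gate, then $c$ is a weak frieze with respect to $D$.

Consequently, any assignment of values to the short diagonals, invertible on $D$, extends uniquely to a weak frieze with respect to $D$.
\end{Proposition}

\begin{proof}
Note that \eqref{equ:exchange} holds trivially if $i$ or $k$ is in $\{t,v\}$.

Let $(i,k)$ cross a member $\{j,\ell\}$ of $D$. We prove the corresponding exchange relation by induction on the number of crossings of $(i,k)$ with $D$. We may assume that $\{j,\ell\}$ is not the gate $\{t,v\}$. Put $\lambda=c_{it}c_{vt}^{-1}$ and $\mu=c_{iv}c_{tv}^{-1}$. Then
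\begin{align*}
  c_{iw}&=\lambda c_{vw}+\mu c_{tw} &&\text{for } w\in\{j,\ell,k\},\\
  c_{uk}&=c_{uj}c_{\ell j}^{-1}c_{\ell k}+c_{u\ell}c_{j\ell}^{-1}c_{jk} &&\text{for } u\in\{t,v\}.
\end{align*}
The first line is trivial if $w\in\{t,v\}$, and otherwise follows from (b) and the hypothesis. The second is trivial if $u\in\{j,\ell\}$, and otherwise follows from (c) and induction. Add $\lambda$ times the second line for $u=v$ to $\mu$ times the second line for $u=t$. By the first line, the result is the second line for $u=i$, as required.

By (a) and (c), the exchange relation across the gate expresses $c_{ik}$ through values on diagonals with fewer crossings. These relations therefore define a unique extension recursively, which proves the last claim.
\end{proof}

\begin{Lemma}[$T$-paths obey the recursion]
\label{lem:paths}
Let $c:\diag P\to R$ have invertible values on $D$, and put $S_{ik}=\sum_{p\in\cP(D,i,k)}c_p$. If $(i,k)$ is long with gate $\{t,v\}$, then
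\[
  S_{ik}=c_{it}c_{vt}^{-1}S_{vk}+c_{iv}c_{tv}^{-1}S_{tk}.
\]
\end{Lemma}

\begin{proof}
Let $p$ be in $\cP(D,i,k)$. Since $(i,p_2)$ is short, $p_2\neq k$, so $p_2$ is an end point of some $\{t_r,v_r\}$. As $(i,p_2)$ does not cross the gate, $p_2$ is $t$ or $v$. By symmetry, it suffices to show that the paths with $p_2=t$ contribute $c_{it}c_{vt}^{-1}S_{vk}$.

Let $p_2=t$. Then $p_\alpha\neq v$ for $\alpha\geqslant4$. Otherwise $v$ would lie on an even step after the first, and hence on all earlier even steps by \eqref{equ:order}. This would force $p_3=v$ and then $p_5=v$, giving the repeated step $\{p_3,p_4\}=\{p_4,p_5\}$. Now define
\[
  q=\begin{cases}
    (v,t,p_3,\ldots,k)&\text{if } p_3\neq v,\\
    (v,p_4,\ldots,k)&\text{if } p_3=v.
  \end{cases}
\]
In both cases $c_p=c_{it}c_{vt}^{-1}c_q$. The vertex $v$ occurs in $q$ only at the start. So the steps of $q$ are still pairwise different, and by (c) its even steps cross $(v,k)$ in the correct order. The steps are also short, so $q$ is in $\cP(D,v,k)$.

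Conversely, given $q$ in $\cP(D,v,k)$, define
\[
  p=\begin{cases}
    (i,t,q_3,\ldots,k)&\text{if } q_2=t,\\
    (i,t,v,q_2,\ldots,k)&\text{if } q_2\neq t.
  \end{cases}
\]
By (c), the even steps of $q$ are among the $\{t_r,v_r\}$ with $r\geqslant2$, so the even steps of $p$ cross $(i,k)$ in the correct order. The new steps are short by (a). They are not steps of $q$, because $i$ does not occur in $q$ and $v$ occurs only at the start. Hence $p$ is in $\cP(D,i,k)$.

The first case of each construction is inverse to the first case of the other, since $q_3\neq v$. The same holds for the second cases, since $p_3=v$ implies $p_4\neq t$. Summing $c_p=c_{it}c_{vt}^{-1}c_q$ over this bijection completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C}, \ref{thm:D}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A} (The determinant formula)]
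We may assume that the numbering follows the cyclic order. Lemma \ref{lem:angles} provides coordinates $x_2,\ldots,x_n$ at the vertex $1$. Writing $\Diag$ for a diagonal matrix, we get
\[
  M_c=\Diag(1,c_{21},\ldots,c_{n1})\cdot N\cdot\Diag(1,c_{12},\ldots,c_{1n}),
\]
where
\[
  N=\begin{pmatrix}
    0&1&1&\cdots&1\\
    1&0&x_3-x_2&\cdots&x_n-x_2\\
    1&x_3-x_2&0&\cdots&x_n-x_3\\
    \vdots&\vdots&\vdots&\ddots&\vdots\\
    1&x_n-x_2&x_n-x_3&\cdots&0
  \end{pmatrix}.
\]
For $i\geqslant3$, put $b_i=x_i-x_{i-1}=c_{i-1,1}^{-1}c_{i-1,i}c_{1i}^{-1}$. Subtract from each of the rows $n,n-1,\ldots,3$ of $N$ the row above it. Row $i$ becomes $(0,b_i,\ldots,b_i,-b_i,\ldots,-b_i)$, with the first $-b_i$ in column $i$. Then subtract from each of the columns $n,n-1,\ldots,3$ the column to its left. This leaves
\begin{equation}
\label{equ:reduced}
  \begin{pmatrix}
    0&1&0&\cdots&0\\
    1&0&b_3&\cdots&b_n\\
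    0&0&-2b_3&\cdots&0\\
    \vdots&\vdots&\vdots&\ddots&\vdots\\
    0&0&0&\cdots&-2b_n
  \end{pmatrix},
\end{equation}
which is triangular once the first two rows are swapped. Hence
\[
  \det M_c=\overline{-(-2)^{n-2}}\cdot\prod_{i=2}^n\overline{c_{i1}c_{1i}}\cdot\prod_{i=3}^n\overline{c_{i-1,1}^{-1}c_{i-1,i}c_{1i}^{-1}}
  =\overline{-(-2)^{n-2}}\cdot\overline{c_{12}c_{23}\cdots c_{n-1,n}c_{n1}}.\qedhere
\]
\end{proof}

\begin{Remark}
The proof includes characteristic $2$, where both sides are $0$. Moreover, the reduction to \eqref{equ:reduced} is valid over any ring, and the $b_i$ are units. So for a frieze over any ring, there are invertible matrices $U$ and $W$ with $UM_cW=\Diag(1,1,2,\ldots,2)$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:B} (The $T$-path formula)]
Both conditions require invertible values on $D$, so assume this and define $S$ as in Lemma \ref{lem:paths}. If $(i,k)$ is short, then $(i,k)$ itself is the only $T$-path from $i$ to $k$, so $S_{ik}=c_{ik}$. By Setup \ref{set:gate}(a), we can therefore replace $c$ by $S$ in the formula of Lemma \ref{lem:paths}. Proposition \ref{pro:recursion} now says that $S$ is the unique weak frieze which agrees with $c$ on the short diagonals. Thus $c$ is a weak frieze if and only if $c=S$.
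\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (Gluing weak friezes)]
Each diagonal which is short for $D$ lies in some $P^\alpha$, and it lies in two of them only if it is in $E$. So the $c^\alpha$ assign well-defined values to the short diagonals, invertible on $D$. Proposition \ref{pro:recursion} extends these values uniquely to a weak frieze $c$ with respect to $D$.

A diagonal of $P^\alpha$ is short for $D$ if and only if it is short for $D^\alpha$. Hence $c^\alpha$ and the restriction of $c$ to $P^\alpha$ are weak friezes with respect to $D^\alpha$ which agree on short diagonals. By uniqueness, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (Gluing friezes)]
Use induction on $\kappa$, the case $\kappa=0$ being trivial. Number the vertices $1,\ldots,n$ in cyclic order so that some $(1,v)$ is in $E$. By induction, $c$ restricts to friezes on the subpolygons $\{1,2,\ldots,v\}$ and $\{1,v,\ldots,n\}$. Lemma \ref{lem:angles} gives them coordinates $x_2,\ldots,x_v$ and $x_v,\ldots,x_n$ at the vertex $1$, which we translate so that the two values of $x_v$ agree.

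For $2\leqslant i<v<k\leqslant n$, the exchange relations for $(i,k)$ and $(k,i)$ across $\{v,1\}$ hold because $c$ is a weak frieze. In the form \eqref{equ:angles}, they read
\[
  a^1_{ik}=a^1_{iv}+a^1_{vk}=x_k-x_i,\qquad a^1_{ki}=a^1_{kv}+a^1_{vi}=x_k-x_i.
\]
So $c$ is linear at $1$, and it is a frieze by Lemma \ref{lem:one}.
\end{proof}

\end{document}
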